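# A midpoint proof of the rigidity of convex cocompact diagonal actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dey and Liu proved that if a diagonal action on a product of two proper CAT(0) spaces is convex cocompact, and some element is rank one in both factors, then the two marked length spectra are proportional. We give a short proof from the definitions. Its only geometric construction is the midpoint of one segment.

## 1. The theorem and earlier work

Let $X$ be a CAT(0) space. The *translation length* of an isometry $g$ is $\ell(g)=\inf_x d(x,gx)$. A geodesic line $L\subset X$ is *$K$-contracting* if every ball disjoint from $L$ has nearest-point projection to $L$ of diameter at most $K$.

As in [DL], an isometry is *rank one* if it is hyperbolic and has an axis that is $K$-contracting for some $K$. In a proper space, an axis is contracting exactly when it bounds no flat half-plane [BF, Theorem 5.4]. We do not use this equivalence.

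A properly discontinuous isometric action is *convex cocompact* if it preserves a nonempty closed convex set with compact quotient.

**Theorem** (Dey–Liu [DL, Theorem 1.2]). *Let a group $\Gamma$ act properly discontinuously by isometries on proper CAT(0) spaces $(X_1,d_1)$ and $(X_2,d_2)$, with translation length functions $\ell_1$ and $\ell_2$. Suppose that some $\alpha\in\Gamma$ is rank one on both spaces, and that the diagonal action on $X_1\times X_2$ is convex cocompact. Then there is $\lambda>0$ such that $\ell_2(\gamma)=\lambda\,\ell_1(\gamma)$ for all $\gamma\in\Gamma$.*

### Earlier work

The only proof I know in the literature is that of Dey and Liu, which I describe from its arXiv version. It compares the slopes of the axes of $\alpha$ and of a second element $\beta$, and has three parts.

1. Orbit counting and an area estimate control the intersection of the invariant convex set with a product of two lines.
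2. If the axes of $\alpha$ and $\beta$ have the same endpoints in each factor, the proof uses the splitting of parallel sets, circumcentres and the Švarc–Milnor lemma.
3. Otherwise, north–south dynamics on the visual boundaries [H, Lemma 4.4] produces a limiting ray, to which part 1 applies.

Cui and Wan [CW] relax the hypothesis on $\alpha$ by constructing simultaneously contracting elements, but they use the theorem as an input.

Bennett, Mooney and Spatzier [BMS] classify continuous affine maps from geodesically complete proper CAT(0) spaces with a geometric action to CAT(0) spaces. The invariant convex set here need not be geodesically complete. Their Lemma 3.3 does suggest a way to streamline [DL]: show that the slope is a continuous invariant function on the boundary of the convex set, show that $\alpha$ is rank one on that set, and apply north–south dynamics. That route still depends on the boundary theory and on the dynamics theorem.

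### What is new

The new contribution is the proof. Fix a base point $o$ on an axis of $\alpha$. Given a point $y$ of the convex set, we choose $z$ on the axis so that, in $X_1$, the midpoint of $[y,z]$ is close to $o$. This midpoint lies in the convex set, so it is close to $o$ in $X_2$ as well. Hence $y$ and $z$ are almost equidistant from $o$ in both factors, and the theorem follows.

This replaces all three parts above. It uses no boundary at infinity, dynamics, flats, area estimates or limits of geodesics, and it treats all elements of $\Gamma$ at once. Inequality (1) below and its short proof are due to Bestvina and Fujiwara [BF, Lemma 3.6], and we include that proof.

Section 2 contains the whole argument. Section 3 records two by-products: rank one is needed in only one factor, and the two distance functions are proportional on the convex set up to a bounded error.

### Elementary facts

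We use four textbook facts about a complete CAT(0) space.

**(a)** The two coordinates of a constant-speed geodesic in a product are constant-speed geodesics, possibly constant [BH, I.5.3].

**(b)** The nearest-point projection to a nonempty closed convex set is 1-Lipschitz, and the distance to that set is a convex function [BH, II.2.4 and II.2.5].

**(c)** If $m$ is the midpoint of $[y,z]$ and $d(o,y)=d(o,z)=r$, then $d(o,m)^2\le r^2-\frac14 d(y,z)^2$. This is Pythagoras' theorem in the comparison triangle.

**(d)** For every isometry $g$ and every point $x$, we have $\ell(g)=\lim_n d(x,g^nx)/n$.

For completeness, here is the standard proof of (d). The limit exists by subadditivity. It does not depend on $x$, so it is at most $\ell(g)$. If $q$ is the midpoint of $[x,gx]$, comparison gives $d(q,gq)\le\frac12 d(x,g^2x)$. Hence $\ell(g^2)\ge2\ell(g)$, so $d(x,g^nx)\ge n\ell(g)$ whenever $n$ is a power of $2$.

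## 2. The proof

**Lemma.** *Let $L$ be a $K$-contracting line in a complete CAT(0) space $X$. Let $o\in L$, $y\in X$ and $r=d(o,y)$. Then there is $z\in L$ with $d(o,z)=r$ such that the midpoint $m$ of $[y,z]$ satisfies $d(o,m)\le\sqrt{Kr}$.*

*Proof.* Let $\pi$ be the projection to $L$, and put $p=\pi y$. Choose $z\in L$ with $d(o,z)=r$ and $o\in[p,z]$.

Since $d(y,z)\ge d(y,p)$, there is $w\in[y,z]$ with $d(y,w)=d(y,p)$. Every ball about $y$ of radius less than $d(y,p)$ misses $L$, so $d(\pi w,p)\le K$ by continuity of $\pi$. (If $y\in L$, then $w=p$.) As $\pi$ is 1-Lipschitz and fixes $z$,
$$
d(y,z)=d(y,p)+d(w,z)\ \ge\ d(y,p)+d(\pi w,z)\ \ge\ d(y,p)+d(p,z)-K. \tag{1}
$$
Moreover, $d(y,p)+d(p,z)=d(y,p)+d(p,o)+r\ge 2r$. Thus $h=\frac12d(y,z)$ satisfies $r-K/2\le h\le r$. By (c),
$$
d(o,m)^2\le (r-h)(r+h)\le Kr. \qquad\square
$$

*Proof of the Theorem.* Put $\lambda=\ell_2(\alpha)/\ell_1(\alpha)>0$. Choose unit-speed axes $a_i:\mathbb R\to X_i$ with $\alpha a_i(t)=a_i(t+\ell_i(\alpha))$, where $a_1$ is $K$-contracting. Define
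$$
a(t)=\bigl(a_1(t),a_2(\lambda t)\bigr),\qquad o=(o_1,o_2)=a(0).
$$
For a point $u=(u_1,u_2)$ of the product, write $|u|_i=d_i(o_i,u_i)$.

Let $C_0$ be a nonempty closed invariant convex set with compact quotient. Since $\alpha a(t)=a(t+\ell_1(\alpha))$, the continuous function $d(a(t),C_0)$ is periodic. So the line $a$ lies in a closed neighbourhood $C$ of $C_0$ of some finite radius. The set $C$ is invariant, and it is convex by (b). As $C_0/\Gamma$ is compact, there is $R$ such that every point of $C$ is within distance $R$ of a point of $\Gamma o$.

**Step 1.** *There is a constant $M$ such that*
$$
|u|_2\le M\,(1+|u|_1)\qquad\text{for all }u\in C. \tag{2}
$$

Suppose that $v\in C$ and $|v|_1\le1$. Then $v$ is within $R$ of some $\gamma o$ with $|\gamma o|_1\le R+1$. There are only finitely many such $\gamma$, because $\Gamma$ acts properly discontinuously on the proper space $X_1$. Hence $|v|_2\le M$ for a constant $M$ independent of $v$.

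Now let $u\in C$, and let $v\in C$ be the point a fraction $1/(1+|u|_1)$ of the way from $o$ to $u$. By (a), $|v|_i=|u|_i/(1+|u|_1)$ for $i=1,2$. So $|v|_1\le1$, and the bound $|v|_2\le M$ is (2).

**Step 2.** *For all $y\in C$,*
$$
\bigl|\,|y|_2-\lambda|y|_1\bigr|\le 2M\Bigl(1+\sqrt{K|y|_1}\Bigr). \tag{3}
$$

Put $r=|y|_1$. By (a) and the Lemma applied in $X_1$, we can choose $z\in\{a(r),a(-r)\}$ so that the midpoint $m$ of $[y,z]$ has $|m|_1\le\sqrt{Kr}$. Note that $|z|_2=\lambda r$, and that $m\in C$ by convexity.

In $X_2$, the point $m_2$ is equidistant from $y_2$ and $z_2$. The triangle inequality and (2) therefore give
$$
\bigl|\,|y|_2-\lambda r\bigr|=\bigl|\,|y|_2-|z|_2\bigr|\le 2|m|_2\le 2M\bigl(1+\sqrt{Kr}\bigr).
$$

**Step 3.** Let $\gamma\in\Gamma$. Apply (3) to $y=\gamma^n o$, divide by $n$, and let $n\to\infty$. The right side tends to $0$, since $|\gamma^no|_1\le n|\gamma o|_1$. By (d), the left side tends to $|\ell_2(\gamma)-\lambda\ell_1(\gamma)|$. Hence $\ell_2(\gamma)=\lambda\ell_1(\gamma)$. $\blacksquare$

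## 3. Two by-products

Nothing in this section is needed for the Theorem. We keep the notation of Section 2.

**Proposition 1.** *The Theorem remains true if $\alpha$ is assumed to be rank one only on $X_1$.*

*Proof.* On $X_2$, the proof used only that $\alpha$ is hyperbolic, and this is automatic. The action on $C_0$ is proper and cocompact, so the displacement of $\alpha$ on $C_0$ attains a minimum [BH, II.6.10]. The projection to $C_0$ is equivariant and 1-Lipschitz, so this is also the minimum on $X_1\times X_2$.

The squared displacement on the product is the sum of the squared displacements on the factors. Hence the displacement of $\alpha$ attains its minimum on $X_2$. That minimum is positive, since $\alpha$ has infinite order and the action on $X_2$ is properly discontinuous. $\square$

Wan, Xu and Yang [WXY] show that, for actions with the contracting property, equal marked length spectra force the orbits to be roughly isometric. In our setting the midpoint argument gives this kind of conclusion directly.

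**Proposition 2.** *Under the same hypotheses, for all $u,v\in C$,*
$$
\bigl|d_2(u_2,v_2)-\lambda\, d_1(u_1,v_1)\bigr|\le 2M(1+6K)+(1+\lambda)R .
$$

*Proof.* We first show that the midpoint in the Lemma also satisfies $d(o,m)\le6K$. Use the notation of the Lemma's proof. The derivation of (1) is valid for every point of $X$ and every point of $L$. Following [BF, Lemma 3.5], apply it to $w$ and $z$. Since $d(w,z)=d(y,z)-d(y,p)\le d(p,z)$, we get
$$
d(w,\pi w)\le d(w,z)-d(\pi w,z)+K\le d(p,\pi w)+K\le 2K .
$$
Thus $d(w,p)\le3K$. As $o\in[p,z]$, comparison gives a point $q\in[w,z]$ with $d(q,o)\le3K$. Both $d(q,y)$ and $d(q,z)$ are within $3K$ of $r$, so
$$
d(q,m)=\tfrac12\,|d(q,y)-d(q,z)|\le3K .
$$
Hence $d(o,m)\le6K$.

Step 2 now gives $\bigl|\,|y|_2-\lambda|y|_1\bigr|\le2M(1+6K)$ for all $y\in C$. Given $u,v\in C$, translate both by an element of $\Gamma$ so that $d(u,o)\le R$, and take $y=v$. Replacing $o$ by $u$ changes each of the two distances by at most $R$. $\square$

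**Remark.** The contraction property enters only through the Lemma, and it cannot simply be dropped. Let $\mathbb Z^2$ act on two Euclidean planes by $x\mapsto x+n$ and $x\mapsto x+An$, where $A=\operatorname{diag}(1,2)$. The graph of $A$ is convex, invariant and cocompact, but the length spectra are not proportional. The Lemma's conclusion fails here: if $[o,y]$ is perpendicular to $L$, both choices of $z$ give $d(o,m)=r/\sqrt2$.
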